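\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pf}[1][Proof]
  {\par\noindent{\bf #1:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\begin{center}
{\LARGE Polar Varieties and Gradient-Like Flows}

\vspace{.08in}

{\LARGE in Stratified Morse Theory}

\vspace{.2in}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short proof of Grinberg's theorem that, near a point stratum
of a complex algebraic Whitney stratification, the ascending and
descending sets of a gradient-like flow can be confined to any
neighborhood of a fixed semi-algebraic set which meets each stratum in
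at most half its dimension. The set is given by a formula in terms of
polar varieties, and the flow is confined by two level sets of one
smooth function. The proof works for every generic covector. It uses
no refinement of the stratification and no isotopy lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main result of M. Grinberg's paper
\cite[Theorem 1.5]{Gr1}, in a slightly stronger form (Theorem
\ref{main} below). That result is the local input to his construction
of self-indexing Morse functions on stratified complex varieties.

The question goes back to Goresky and MacPherson
\cite[Part II, \S 6.6]{GM}. In classical Morse theory, the index of a
critical point is the dimension of its descending set. On a complex
stratification, the index is defined by declaring half of the
directions normal to the stratum to be descending. One would like a
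flow which bears this convention out.

\subsection{Stratified Morse Theory}

Throughout, $X = \C^d$ with $d \geq 1$, the point $p$ is the origin,
and $\cS$ is an algebraic Whitney stratification of $X$ having $\{p\}$
as a stratum. For $x \in X$, we write $\tau_x \subset X$ for the
tangent space at $x$ to the stratum through $x$. It is a complex
linear subspace. The critical set of a smooth function $f : X \to \R$
is $\Sigma_f = \{ x \mid d_x f (\tau_x) = 0 \}$.

Let $\Lambda \subset T^*X$ be the union of the conormal bundles of the
strata, a closed subvariety of pure complex dimension $d$. Let
$\Lambda^0_p$ be the set of those $f \in T^*_p X$ which are smooth
points of $\Lambda$. We view such a {\em generic covector} as a real
linear function $f : X \to \R$. Near the smooth point $(p,f)$, the
variety $\Lambda$ coincides with its $d$-dimensional submanifold
$T^*_p X$. Hence
\begin{equation}\label{isol}
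p \mbox{ is an isolated point of } \Sigma_f .
\end{equation}
This is all we will use about $f$.

\begin{thm}\label{main}
For every $f \in \Lambda^0_p$ and every sufficiently small closed ball
$B$ centered at $p$, there is a closed, real semi-algebraic set
$K \subset B$ with the following properties.

(i) $\dim_\R (K \cap S) \leq \dim_\C S$ for all $S \in \cS$.

(ii) $K \cap f^{-1}(0) = \{p\}$.

(iii) Given any open $\cU \supset K$, one can find an $\cS$-preserving
$\nabla f$-like vector field $V$ on $B$ whose ascending and descending
sets $M^\pm_V(p)$ lie in $\cU$.
\end{thm}

The terms in (iii) have the same meaning as in \cite{Gr1} and are
recalled in Section 2.2. The statement in \cite{Gr1} is that
(i)--(iii) can be achieved for {\em some} $f$ in any given non-empty
open set $\Delta \subset \Lambda^0_p$, and for some ball $B$.

\subsection{Earlier Constructions}

The proof in \cite{Gr1} produces a covector, a flag, and a Whitney
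refinement of $\cS$ by a joint induction with eight hypotheses. Vector
fields are prescribed on the refined strata, extended continuously,
and patched with cut-off functions. Their trajectories are estimated
as the cut-offs shrink. An approximation in the ``flow topology'' then
leads back to $\cS$.

Two later papers bound the dimensions of the sets $M^\pm_V(p)$
themselves. Cho and Marelli \cite{CM} build on L\^e's inductive
construction of a vanishing polyhedron and its collapsing flow
\cite{Le}, which is worked out in detail in \cite{LM}. Grinberg
\cite{Gr2} uses an induction through complex links, with control data
adapted to $f$. His sets are cellular, and he points out that his
theorem is not logically stronger than \cite[Theorem 1.5]{Gr1}. We
neither use nor reprove the results of these papers.

\subsection{The Method}

Our proof has three steps.

{\em Step 1: Polar varieties.} Choose linear coordinates
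$z_1, \dots, z_d$ with $f = \re z_1$, so that near $p$ the critical
locus of $(z_1, \dots, z_k)$ has only finitely many points over each
value of $(z_1, \dots, z_{k-1})$.

{\em Step 2: Stars.} Join the images of these points in the
$z_k$-plane to $0$ by segments. The set $K$ is defined by asking that
$z_1$ be real and that each further $z_k$ lie on this star.

{\em Step 3: A barrier.} Since the stars are invariant under radial
contraction, $K$ is the zero set of a smooth function $h \geq 0$ such
that $df$ and $dh$ are independent on every stratum off $K$. So we may
prescribe the direction in which a gradient-like flow crosses a level
set of $h$, and this confines $M^\pm_V(p)$.

Several of the ingredients are borrowed. The idea of building $K$ one
coordinate at a time along a flag is from \cite{Gr1}. Step 1 is a
general position statement of a kind familiar from the theory of polar
varieties \cite{LT}. Stars joining a base point to critical values,
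and nested neighborhoods of such stars, are basic to L\^e's
construction \cite{Le}, \cite{LM}. Confining a flow by level sets is
Lyapunov's classical device. The contribution of this paper is the
formula for $K$ together with the function $h$. They reduce (iii) to
open, convex conditions on the individual vectors $V_x$, so that no
flow has to be constructed along $K$ or estimated near it.

\section{Technical Preliminaries}

This section fixes definitions and records general facts. Nothing in
it refers to the set $K$.

\subsection{Controlled Vector Fields}

A {\em tubular neighborhood} of a stratum $S$ is an open set
$U_S \supset S$ identified, by a diffeomorphism fixing $S$, with a
neighborhood of the zero section in a Euclidean vector bundle over
$S$. Let $\Pi_S : U_S \to S$ be the bundle projection, let $\rho_S$ be
the norm, and put $\sigma_S = (\Pi_S, \rho_S)$.

A {\em tube} around $S$ is a set $\{ \rho_S < \delta \circ \Pi_S \}$,
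where $\delta$ is a positive continuous function on $S$. Every open
$W \supset S$ contains a tube $W'$ with
$\overline{W'} \subset W \cup \overline S$: take any tube whose points
are closer to $S$ than to $X \setminus W$. The same applies to open
subsets of $S$.

By Mather's theorem \cite[\S 7]{Ma}, the tubular neighborhoods can be
chosen so that, for distinct strata with $\dim S \leq \dim T$:

(C1) $U_T \cap S = \emptyset$, and $U_S \cap U_T = \emptyset$ unless
$S \subset \overline T$;

(C2) $\sigma_S : U_S \cap T \to S \times \R$ is a submersion;

(C3) $\sigma_S \circ \Pi_T = \sigma_S$ on $U_S \cap U_T$.\footnote{Mather
states (C3) wherever both sides are defined. To have it on the whole
intersection, replace each $U_T$, in order of increasing dimension, by
a tube $U'_T$ so thin that
$\overline{U'_T} \subset U_T \cup \overline T$ and
$\Pi_T (U'_S \cap U'_T) \subset U_S$ for all earlier $S$. Mather's
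relation then gives $\Pi_T (U'_S \cap U'_T) \subset U'_S$.}

\noindent
We fix such a choice. It is a system of control data in the sense of
\cite{Gr1}, and also in the stricter sense of \cite[\S 2.2]{Gr2}.

\begin{defn}\label{cvf}
Let $M \subset X$ be open, and let $V$ consist of a smooth vector
field on each $S \cap M$, $S \in \cS$. We call $V$ controlled if each
$S \cap M$ has an open neighborhood $W_S \subset M \cap \Pi_S^{-1}(M)$
such that, for all $y \in W_S \setminus S$, the vector $v = V_y$
satisfies
\begin{equation*}
d_y \sigma_S (v) = (V_{\Pi_S(y)}, \, 0). \tag{$*_S$}
\end{equation*}
\end{defn}

The next lemma is Mather's construction of controlled vector fields
\cite[\S 9]{Ma} with an open condition carried along. It is a close
relative of the existence of continuous controlled lifts \cite{dP},
\cite{Sh}. We prove it directly.

\begin{lemma}\label{convex}
Let $M \subset X$ and $\Omega \subset M \times X$ be open. Suppose
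that for each $x \in M$ the fiber $\Omega_x \subset X$ is convex and
meets $\tau_x$. Then there is a controlled vector field $V$ on $M$
with $V_x \in \Omega_x$ for all $x \in M$.
\end{lemma}

\begin{pf}
Replace the strata by their intersections with $M$, and list them in
order of non-decreasing dimension. Suppose that $V$ has been
constructed on the strata preceding $T$, and satisfies $(*_S)$ there
on neighborhoods $W_S$. We extend $V$ to $T$. The letters $S$ and $R$
will denote strata preceding $T$.

{\em Step 1.} We claim that, after shrinking $W_S$, equation $(*_S)$
has a solution $v \in \Omega_y \cap \tau_y$ at every
$y \in T \cap W_S$. If not, there is a sequence of points $y_n \in T$
with no such solution, converging to some $x \in S$. Take coordinates
$(u,w)$ near $x$ in which $\Pi_S (u,w) = u$ and $\rho_S (u,w) = |w|$,
and write $y_n = (u_n, w_n)$. We may assume that $\tau_{y_n} \to \tau$
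and $w_n / |w_n| \to e$. By the Whitney conditions, $\tau$ contains
$\tau_x$ and $(0,e)$. The maps $d_{y_n} \sigma_S$ converge to the map
$(\xi, \eta) \mapsto (\xi, \langle e, \eta \rangle)$, which is
therefore surjective on $\tau$, and which sends $V_x \in \tau$ to
$(V_x, 0)$. Since $V_{u_n} \to V_x$, it follows that for large $n$
equation $(*_S)$ has solutions $v_n \in \tau_{y_n}$ with
$v_n \to V_x$. As $\Omega$ is open, $v_n \in \Omega_{y_n}$ for large
$n$, a contradiction.

{\em Step 2.} Shrink each $W_S$ further to a tube. Let $S$ precede
$R$, and let $y \in T \cap W_S \cap W_R$. Then $(*_R)$ implies $(*_S)$
at $y$. Indeed, by (C3) the point $q = \Pi_R (y)$ lies in the tube
$W_S$, and for $v$ satisfying $(*_R)$ we have
$$d_y \sigma_S (v) = d_q \sigma_S (V_q) = (V_{\Pi_S (q)}, 0)
= (V_{\Pi_S (y)}, 0).$$

{\em Step 3.} Since $\overline S \cap T = \emptyset$, there are tubes
$W'_S \subset W_S$ with $\overline{W'_S} \cap T \subset W_S$. Given
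$y \in T$, let $R$ be the last stratum with $y \in W_R$. By Step 1 and
(C2), some neighborhood of $y$ in $T$ carries a smooth vector field
with values in $\Omega$ satisfying $(*_R)$. (If there is no such $R$,
take any local field with values in $\Omega$.) Shrink this
neighborhood so that it lies in $W_S$ whenever $y \in W_S$, and misses
$W'_S$ otherwise. By Step 2, the local field satisfies each $(*_S)$ at
all points of $W'_S$ where it is defined. Patch these fields by a
partition of unity on $T$. The equations $(*_S)$ are affine in $v$ and
the fibers of $\Omega$ are convex, so we obtain the desired extension,
with $W'_S$ in place of $W_S$.
\end{pf}

\subsection{Weakly Controlled Vector Fields}

We follow \cite[\S 2.2]{Gr1}. A {\em weakly controlled} vector field
is defined as in Definition \ref{cvf}, except that the equation
$V_y \, \rho_S = 0$ contained in $(*_S)$ is relaxed to
$|V_y \, \rho_S| < c_S \, \rho_S (y)$ for some constant $c_S > 0$.
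This lets a trajectory tend to a smaller stratum, though only in
infinite time.

\begin{defn}\label{gradlike}
An $\cS$-preserving $\nabla f$-like vector field on $B$ is the
restriction to $B$ of a weakly controlled vector field $V$, defined on
an open set containing $B$, such that $V = 0$ on $\Sigma_f$ and
$V f > 0$ off $\Sigma_f$.

The ascending set $M^+_V(p)$ consists of the points $\gamma(0)$, where
$\gamma : (-\infty, 0] \to B$ is a trajectory of $V$ tending to $p$ at
$-\infty$. The descending set $M^-_V(p)$ consists of the points
$\gamma(0)$, where $\gamma : [0, +\infty) \to B$ is a trajectory of
$V$ tending to $p$ at $+\infty$.
\end{defn}

\subsection{Standard Facts}

We will use the following textbook results. Varieties need not be
irreducible.

(F1) If $F : Y \times P \to \C$ is a submersion of smooth manifolds,
then $0$ is a regular value of $F(\,\cdot\,, \lambda)$ for almost all
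$\lambda \in P$ \cite[Theorem 6.35]{Lee}.

(F2) A regular function on a smooth complex variety has finitely many
critical values \cite[III, Corollary 10.7]{Ha}.

(F3) For a morphism of complex varieties, the points which are
isolated in their fibers form an open set \cite[\S 13.1]{EGA}.

(F4) The image of a semi-algebraic map $A \to A'$ is semi-algebraic.
If all the fibers have dimension at most $m$, then
$\dim A \leq \dim A' + m$ \cite[Chapters 2 and 4]{vdD}.

(F5) Every closed subset of $\R^n$ is the zero set of a non-negative
$C^\infty$ function \cite[Theorem 2.29]{Lee}.

\section{Construction of the Set $K$}

Let $z_1 : X \to \C$ be the complex linear form with $\re z_1 = f$.
Given further linear forms $z_2, \dots, z_k$, put
$$\pi_k = (z_1, \dots, z_k) : X \to \C^k, \qquad
C_k = \{ x \in X \mid \pi_k (\tau_x) \neq \C^k \},$$
and let $\pi_0 = 0$. The {\em polar variety} $C_k$ is constructible,
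and it is closed by Whitney's condition (a). Hence it is an algebraic
subset of $X$. It contains every stratum of complex dimension less
than $k$. Since the spaces $\tau_x$ are complex, $C_1 = \Sigma_f$.

\begin{lemma}\label{polar}
The form $z_1$ can be completed to linear coordinates
$z_1, \dots, z_d$ so that, for every sufficiently small closed ball
$B$ centered at $p$ and every $k = 1, \dots, d$, the map
$$\pi_{k-1} : C_k \cap B \to \C^{k-1}$$
has finite fibers, and its fiber over $0$ is $\{p\}$.
\end{lemma}

We postpone the proof to the end of this section, and fix coordinates
and a ball as in the lemma. The case $k = 1$ says that
$C_1 \cap B = \{p\}$. Define subsets $E_k \subset \C^k$ by $E_1 = \R$
and, for $2 \leq k \leq d$,
$$E_k = (\C^{k-1} \times \{0\}) \; \cup \;
\{ (\pi_{k-1}(y), \, t \, z_k(y)) \mid
y \in C_k \cap B, \; 0 \leq t \leq 1 \}.$$
Each $E_k$ is closed and semi-algebraic, and
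\begin{equation}\label{contains}
\pi_k (C_k \cap B) \subset E_k \qquad (1 \leq k \leq d).
\end{equation}
By Lemma \ref{polar}, for $k \geq 2$ every fiber of $E_k \to \C^{k-1}$
is a star: the union of $\{0\}$ and finitely many segments issuing
from $0$. The fiber over the origin is $\{0\}$. We set
$$K = \{ x \in B \mid \pi_k (x) \in E_k
\mbox{ for } k = 1, \dots, d \}.$$
This is a closed semi-algebraic subset of $B$ containing $p$.

\begin{lemma}
The set $K$ has properties (i) and (ii) of Theorem \ref{main}.
\end{lemma}

\begin{pf}
The fibers of $\pi_k(K) \to \pi_{k-1}(K)$ lie in those of
$E_k \to \C^{k-1}$, so they have real dimension at most one. By (F4),
$\dim_\R \pi_k (K) \leq k$ for all $k$. Let $S$ be a stratum of
complex dimension $s$. Then $\pi_s$ has finite fibers on $S \cap B$:
this is clear if $s = d$, and otherwise it follows from
$S \subset C_{s+1}$ and Lemma \ref{polar}. Thus
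$\dim_\R (K \cap S) \leq \dim_\R \pi_s (K) \leq s$, which is (i).

If $x \in K$ and $f(x) = 0$, then $z_1 (x) = 0$, because $z_1(x)$ is
real. For $k \geq 2$ the fiber of $E_k$ over the origin is $\{0\}$, so
$z_2(x), \dots, z_d(x)$ vanish in turn. This is (ii).
\end{pf}

\begin{pf}[Proof of Lemma \ref{polar}]
It suffices to arrange that $p$ is isolated in
$C_k \cap \Ker \pi_{k-1}$ for each $k$. Indeed, (F3) then shows that,
for small $B$, every point of $C_k \cap B$ is isolated in its fiber of
$\pi_{k-1}|_{C_k}$, and an algebraic set has only finitely many
isolated points.

For $k = 1$ the required property is (\ref{isol}), which also shows
that $z_1 \neq 0$. Suppose that $z_1, \dots, z_k$ have been chosen,
with $k < d$. For each stratum $S$, the set
$$Y_S = (S \cap \Ker \pi_k) \setminus C_k$$
is a smooth variety with tangent spaces $\tau_x \cap \Ker \pi_k$. It
does not contain the origin, so the evaluation map
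$Y_S \times X^* \to \C$ is a submersion, where $X^*$ is the complex
dual. By (F1), there is a $z_{k+1} \in X^*$, independent of
$z_1, \dots, z_k$, such that $0$ is a regular value of
$z_{k+1}|_{Y_S}$ for every $S$.

A point of $Y_S$ lies in $C_{k+1}$ exactly when it is critical for
$z_{k+1}|_{Y_S}$. By (F2), $z_{k+1}$ therefore takes finitely many
values on $(C_{k+1} \setminus C_k) \cap \Ker \pi_k$, all of them
non-zero. So this set does not accumulate at $p$. By the induction
hypothesis, $p$ is isolated in $C_k \cap \Ker \pi_k$. Hence $p$ is
isolated in $C_{k+1} \cap \Ker \pi_k$.
\end{pf}

\section{Construction of the Flows}

It remains to prove part (iii) of Theorem \ref{main}. The following
lemma is the main point of the paper.

\begin{lemma}\label{barrier}
There is a $C^\infty$ function $h : X \to [0, \infty)$ such that
$K = B \cap h^{-1}(0)$ and, for every $x \in B \setminus K$, the
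linear map $(f, d_x h) : \tau_x \to \R^2$ is surjective.
\end{lemma}

\begin{pf}
For $k \geq 2$, use (F5) to choose a smooth $g_k \geq 0$ on $\C^k$
with zero set $E_k$. For $w \in \C^{k-1}$ and $\zeta \in \C$, put
$$h_1 (\zeta) = (\im \zeta)^2, \qquad
h_k (w, \zeta) = \int_0^1 g_k (w, t \zeta) \, \frac{dt}{t}, \qquad
h = \sum_{k=1}^d h_k \circ \pi_k .$$
The integrand is smooth in $(w, \zeta, t)$ because $g_k (w, 0) = 0$,
so $h_k$ is smooth. Since the fibers of $E_k$ are stars, the zero set
of $h_k$ is exactly $E_k$. Thus $K = B \cap h^{-1}(0)$.
Differentiating the identity
$h_k (w, r\zeta) = \int_0^r g_k (w, t\zeta) \, dt/t$ at $r = 1$ gives
\begin{equation}\label{radial}
d_{(w, \zeta)} h_k \, (0, \zeta) = g_k (w, \zeta) \qquad (k \geq 2).
\end{equation}

Now let $x \in B \setminus K$, and let $k$ be the {\em largest} index
with $\pi_k (x) \notin E_k$. By (\ref{contains}), $x \notin C_k$. So
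there is a vector $v \in \tau_x$ with
$$\pi_k (v) =
\begin{cases}
\sqrt{-1} \, \im z_1 (x) & \mbox{if } k = 1, \\
(0, \dots, 0, z_k (x)) & \mbox{if } k \geq 2.
\end{cases}$$
In both cases $f(v) = 0$. Consider the derivative of $h_j \circ \pi_j$
at $x$ along $v$. For $j < k$ it vanishes, because $\pi_j (v) = 0$.
For $j > k$ it vanishes, because $h_j$ attains its minimum at
$\pi_j (x) \in E_j$. For $j = k$ it is positive: it equals
$2 (\im z_1(x))^2$ if $k = 1$, and $g_k (\pi_k (x))$ if $k \geq 2$, by
(\ref{radial}). Hence $d_x h (v) > 0$.

Finally, $f$ does not vanish on $\tau_x$, since
$\Sigma_f \cap B = \{p\} \subset K$. Together with $f(v) = 0$ and
$d_x h(v) > 0$, this proves surjectivity.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main} (iii)]
The function $h$ is positive on the compact set $B \setminus \cU$.
Choose $\epsilon > 0$ so that $h > 2\epsilon$ there. Consider the
disjoint compact sets
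$$A^+ = B \cap h^{-1}(\epsilon), \qquad
A^- = B \cap h^{-1}(2\epsilon).$$
For $x$ in the open set $M = X \setminus \Sigma_f$, let $\Omega_x$ be
the set of all $v \in X$ such that:

(a) $f(v) > 0$ and $\|v\| < \|x\|$;

(b) $d_x h (v) < 0$, if $x \in A^+$;

(c) $d_x h (v) > 0$, if $x \in A^-$.

\noindent
Each $\Omega_x$ is convex, and $\Omega \subset M \times X$ is open
because the sets $A^\pm$ are closed. Moreover, $\Omega_x$ meets
$\tau_x$. Indeed, the sign conditions can be met by Lemma
\ref{barrier} if $x \in A^+ \cup A^-$, and by the definition of $M$
otherwise; the bound on $\|v\|$ is then achieved by scaling. Lemma
\ref{convex} gives a controlled vector field $V$ on $M$ with
$V_x \in \Omega_x$.

Put $V_p = 0$. Now $V$ is defined on $M \cup \{p\}$, which is open by
(\ref{isol}) and contains $B$. The function $\rho = \rho_{\{p\}}$ is
the Euclidean norm in a smooth chart centered at $p$, so
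$\|d_x \rho\|$ and $\|x\| / \rho(x)$ are bounded near $p$. By (a),
there is a constant $c$ with $|V_x \, \rho| < c \, \rho(x)$ for all
$x \neq p$ near $p$. The condition involving $\Pi_{\{p\}}$ is vacuous.
Thus $V$ is weakly controlled, and by (a) it is $\nabla f$-like.

Let $\gamma : (-\infty, 0] \to B$ be a trajectory tending to $p$ at
$-\infty$, so that $h(\gamma(t)) \to 0$. If
$h(\gamma(0)) \geq \epsilon$, there is a first time at which
$h \circ \gamma$ equals $\epsilon$. At that time
$(h \circ \gamma)' \geq 0$, contrary to (b). So $h < \epsilon$ on
$M^+_V(p)$.

Let $\gamma : [0, +\infty) \to B$ be a trajectory tending to $p$ at
$+\infty$. If $h(\gamma(0)) \geq 2\epsilon$, there is a last time at
which $h \circ \gamma$ equals $2\epsilon$. At that time
$(h \circ \gamma)' \leq 0$, contrary to (c). So $h < 2\epsilon$ on
$M^-_V(p)$.

By the choice of $\epsilon$, both sets $M^\pm_V(p)$ lie in $\cU$.
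\end{pf}

\end{document}
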